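\documentclass[english,12pt]{smfart}
\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\def\AA{{\mathbf A}}
\def\CC{{\mathbf C}}
\def\GG{{\mathbf G}}
\def\LL{{\mathbf L}}
\def\NN{{\mathbf N}}
\def\ZZ{{\mathbf Z}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\hsp{{\rm hsp}}

\begin{document}

\title[Castling by column operations]{Motivic zeta functions,
castling transformations and column operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a connected reductive group acting linearly on $k^m$, with
$k$ a field, and let $m=r_1+r_2$. This representation and its dual give
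actions of $G\times\SL_{r_1}$ on the matrix space $X_1=M_{m,r_1}$ and of
$G\times\SL_{r_2}$ on $X_2=M_{m,r_2}$. Passing from one to the other is
called a castling transformation. Since Sato and Kimura \cite{SK}
classify irreducible prehomogeneous vector spaces up to these
transformations, one needs to know their effect on the usual invariants.

Suppose $X_1$ and $X_2$ are irreducible regular prehomogeneous vector
spaces, with singular loci $f_1=0$ and $f_2=0$. The $b$-functions of
$f_1$ and $f_2$ were compared by Shintani (cf.\ \cite{kimura}), and their
$p$-adic zeta functions by Igusa \cite{igusa}; see \cite{hosokawa},
\cite{wakatsuki} for related $p$-adic formulas. Loeser
\cite[Theorem 4.2]{L} obtained the corresponding relation between motivic
zeta functions, and with it the behaviour of the Hodge spectrum.
The purpose of this paper is to give a simpler proof of Loeser's theorem.

\subsection{}
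Igusa's argument rests on the uniqueness of Haar measure. In \cite{L},
which contains the only proof of the motivic statement known to us, this
is replaced by a computation. Arcs of matrices are divided into strata
indexed by $\NN^r$, and these are covered by translates of cells indexed
by permutations. The fibres of the Pl\"ucker map on each cell are found
from relations between minors. One then rescales the arcs through the
vertex of the cone over the Grassmannian, and sums over all cells and
strata.

We replace all these steps by one observation. If the first $i$ columns
of an arc of matrices are independent modulo $t$ and the next one depends
on them, then
$$x_{i+1}=c_1x_1+\dots+c_ix_i+tz$$
for unique constants $c_1,\dots,c_i$, and putting $z$ in place of
$x_{i+1}$ divides the relative invariant by a fixed power $t^d$.
So requiring one more column to be independent multiplies the zeta
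function by $1-\LL^{i-m}T^d$ (Lemma \ref{step}). After $r$ steps only
matrices of full rank modulo $t$ are left, and on those the Pl\"ucker map
is locally a product (Lemma \ref{full}).

The monodromy needs some care, because the theorem compares varieties
acted on by different groups $\mu_n$. In \cite{L} this is handled by
noting a compatibility with fibrations over $\GG_m$. We show directly, in
Lemma \ref{action}, that all these actions may be replaced by a single
action of $\mu_d$. The whole proof takes place in finite dimensional jet
spaces over an arbitrary field, and no class other than $\LL$ is
inverted. No result of \cite{L} is used. One convention of \cite{L} has
to be corrected: the global zeta function must include its constant term,
as the $p$-adic one does (Remark \ref{constant}).

\subsection{}
Several ingredients are borrowed. Comparing the two spaces through the
Grassmannian goes back to \cite{SK}, and the intermediate formula
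(\ref{key}) is the one Loeser reaches in \cite[Proposition 5.10]{L}; our
final deduction from it is his. Splitting an integral according to the
reduction of the variable, and rescaling to get a linear equation for it,
is the method of Igusa's stationary phase formula
\cite[Chapter 10]{book}. For a single column, Lemma \ref{step} is its
familiar application to homogeneous polynomials. Monomial changes of
coordinates as in Lemma \ref{action} are standard for non-degenerate
polynomials, where classes independent of a choice of weights also occur,
cf.\ \cite{raibaut}. A deeper comparison between monodromy and weight
actions, which we do not need, is proved in \cite{NP}.

In the last two sections we recall the consequences for the Milnor fibre
and treat the case of several relative invariants.

\section{Notations and conventions}

\subsection{Equivariant Grothendieck groups}
Throughout, $k$ is any field. Varieties are reduced separated $k$-schemes
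of finite type. Every locus we define, including the group $\mu_n$ of
$n$-th roots of unity, carries its reduced structure. Let $\hat\mu$ be
the limit of the $\mu_n$ along the maps $\mu_{ab}\to\mu_a$,
$\xi\mapsto\xi^b$. Actions of $\hat\mu$ are required to factor through
some $\mu_n$ and to have each orbit inside an affine open set. The second
condition always holds for quasi-projective varieties, the only ones we
meet.

As in \cite{barc}, \cite{L}, the ring $K_0^{\hat\mu}({\rm Var}_k)$ is
generated by the isomorphism classes $[S]$ of varieties with
$\hat\mu$-action, multiplication being the product of varieties. The
relations are $[S]=[S']+[S\setminus S']$ for $S'$ closed and stable in
$S$, and
\begin{equation}\label{linear}
[S\times\AA^q]=[S]\,\LL^q\quad\text{for every linear action on }\AA^q,
\end{equation}
where $\LL$ is the class of $\AA^1$ with trivial action. Inverting $\LL$
gives the ring $\cM_k^{\hat\mu}$.

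The variety $\SL_r$ always has the trivial action. Choosing its columns
one after the other, the last one in an affine hyperplane, gives
\begin{equation}\label{sl}
[\SL_r]=\LL^{r-1}\prod_{0\le i\le r-2}(\LL^r-\LL^i)
=\LL^{r^2-1}\prod_{2\le i\le r}(1-\LL^{-i}).
\end{equation}

\subsection{Jet spaces}\label{jets}
We write $\cL_n(S)$ for the variety of $n$-jets on $S$, whose points in a
field $K\supset k$ are the points of $S$ in $K[t]/t^{n+1}$. Jets on an
affine space are identified with vectors of polynomials of degree at most
$n$, and their coefficients serve as coordinates. If $S$ is smooth of
pure dimension $q$, \'etale coordinates show that $\cL_n(S)\to S$ is
Zariski locally trivial with fibre $\AA^{nq}$. In particular
$[\cL_n(\SL_r)]=[\SL_r]\,\LL^{n(r^2-1)}$.

\section{Motivic zeta function}

\subsection{}\label{zeta}
Let $F$ be a homogeneous polynomial of degree $D\ge1$ on $X=\AA^N$. For
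$n\ge0$ put
$$\cX_n^1:=\{x\in\cL_n(X)\mid F(x)\equiv t^n \bmod t^{n+1}\},\qquad
\cX_{n,0}^1:=\{x\in\cX_n^1\mid x(0)=0\}.$$
For $n\ge1$, the \emph{monodromy action} on these varieties is the action
$x(t)\mapsto x(\zeta t)$ of $\mu_n$. On $\cX_0^1=F^{-1}(1)$ it is the
usual action of $\mu_D$ by homotheties, and $\cX^1_{0,0}$ is empty.
The global and local motivic zeta functions of Denef and Loeser
\cite{motivic}, \cite{barc} are the elements
$$Z_F(T):=\sum_{n\ge0}[\cX_n^1]\,\LL^{-nN}T^n,\qquad
Z_{F,0}(T):=\sum_{n\ge1}[\cX_{n,0}^1]\,\LL^{-nN}T^n$$
of $\cM_k^{\hat\mu}[[T]]$. They agree with the series in \cite{L}, except
that we keep the term $n=0$ of $Z_F$.

\section{Statement of the main result}

\subsection{}\label{setting}
Let $m=r_1+r_2$ with $r_1,r_2\ge1$, and let $X_j=M_{m,r_j}$. The
Pl\"ucker map $h_j:X_j\to\bigwedge^{r_j}k^m$ sends a matrix to the
exterior product of its columns. We identify $\bigwedge^{r_1}k^m$ with
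$\bigwedge^{r_2}k^m$ by $e_I\mapsto\varepsilon_Ie_{I'}$, where $I'$ is
the complement of $I$ and
$e_I\wedge e_{I'}=\varepsilon_I\,e_1\wedge\dots\wedge e_m$, and we call
this space $V$. The identification takes the Pl\"ucker line of a subspace
to that of its orthogonal. Hence $h_1$ and $h_2$ map the matrices of full
rank onto the same variety $Y\subset V$, the cone over the Grassmannian
with its vertex removed.

For irreducible regular prehomogeneous vector spaces related by a
castling transformation, the equations of the singular loci are
normalized so that $f_j=f\circ h_j$ for one homogeneous polynomial $f$ on
$V$, and $d$ denotes the degree of $f$ (cf.\ \cite{SK}). This is the
setting in which Loeser's theorem is stated \cite[4.1]{L}. Nothing else
about the group plays a role, so we allow any $f$.

\begin{theorem}[Loeser]\label{MT}
Let $f$ be a homogeneous polynomial of degree $d\ge1$ on $V$, and let
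$f_j=f\circ h_j$ for $j=1,2$. In $\cM_k^{\hat\mu}[[T]]$ one has
\begin{equation}\label{global}
Z_{f_1}(T)\,[\SL_{r_2}]\prod_{1\le i\le r_1}(1-\LL^{-i}T^d)
=Z_{f_2}(T)\,[\SL_{r_1}]\prod_{1\le i\le r_2}(1-\LL^{-i}T^d)
\end{equation}
and
\begin{equation}\label{local}
\begin{split}
Z_{f_1,0}(T)\prod_{1\le i\le r_1}&(T^{-d}-\LL^{-i})
\prod_{1\le i\le r_2}(1-\LL^{-i})\\
&=Z_{f_2,0}(T)\prod_{1\le i\le r_2}(T^{-d}-\LL^{-i})
\prod_{1\le i\le r_1}(1-\LL^{-i}).
\end{split}
\end{equation}
\end{theorem}

From now on we write $P_r:=\prod_{1\le i\le r}(1-\LL^{-i}T^d)$.

\begin{remark}\label{constant}
The series defined in \cite[3.1]{L} is $Z_F^+:=Z_F-[F^{-1}(1)]$, although
the summations carried out there need the term $n=0$. That term cannot be
dropped. Indeed (\ref{global}) gives
$[f_1^{-1}(1)][\SL_{r_2}]=[f_2^{-1}(1)][\SL_{r_1}]$ at $T=0$, and, if $C$
denotes this class, it then reads
$$Z_{f_1}^+[\SL_{r_2}]P_{r_1}-Z_{f_2}^+[\SL_{r_1}]P_{r_2}
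=C\,(P_{r_2}-P_{r_1}).$$
When $r_1\ne r_2$, the top coefficient on the right is $C$ times a unit.
For $k=\CC$ and $f_1\ne0$ it is not zero, since a non-empty variety has a
non-zero Hodge--Deligne polynomial. Relation (\ref{local}) is not
affected, and is exactly the one stated in \cite{L}.
\end{remark}

\section{Proof of Theorem \ref{MT}}

\subsection{}
Fix $j$ and write $r$, $X$, $h$, $F$ for $r_j$, $X_j$, $h_j$, $f_j$. Put
$N=mr$, and denote the columns of a matrix $x$ by $x_1,\dots,x_r$. Since
$F(x)=f(x_1\wedge\dots\wedge x_r)$, adding a multiple of one column to
another leaves $F$ unchanged, and multiplying a column by $s$ multiplies
$F$ by $s^d$. In particular $\mu_d$ acts on $\cX_n^1$ and $\cX_{n,0}^1$
by multiplying the first column. We call this the \emph{column action}.

\begin{lem}\label{action}
Let $A$ be $\cX_n^1$ or $\cX_{n,0}^1$. The monodromy action and the
column action give $A$ the same class in $\cM_k^{\hat\mu}$.
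\end{lem}

\begin{proof}
For $s\in\GG_m$, let $\beta(s)$ multiply the first column by $s$. If
$n\ge1$, put $a=n$ and $\alpha(s)x=x(st)$. If $n=0$, put $a=rd$ and
$\alpha(s)x=sx$. These are diagonal linear maps of $\cL_n(X)$. For $x$ in
$A$ we have $F(\alpha(s)x)\equiv s^at^n$, so $A$ is stable under
$$\lambda(s):=\beta(s^{-a})\,\alpha(s^d)$$
for every $s\in\GG_m$. Both actions factor through $\mu_{ad}$, an element
$\xi$ acting by $\alpha(\xi^d)$ in the first and by $\beta(\xi^a)$ in the
second. Thus they differ by $\lambda(\xi)$.

Cut $\cL_n(X)$ into tori $S=\GG_m^q$ by prescribing which coordinates
vanish. It suffices to treat each $A\cap S$. Diagonal maps act on $S$ by
translations, and $\lambda(s)$ translates by $(s^{w_1},\dots,s^{w_q})$
for some $w\in\ZZ^q$. If $w=0$, the two actions agree on $A\cap S$.
Otherwise an automorphism of the torus, given by an element of
$\GL_q(\ZZ)$, reduces us to $w=(e,0,\dots,0)$ with $e\ge1$. As
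$s\mapsto s^e$ is onto on geometric points, stability under $\lambda$
gives $A\cap S=\GG_m\times B$ with $B$ locally closed in $\GG_m^{q-1}$.
Each of the two actions is the product of a linear action on
$\GG_m\subset\AA^1$ and an action on $B$, and the latter is the same for
both. By (\ref{linear}), the class is
$[\AA^1\times B]-[B]=(\LL-1)[B]$ in either case.
\end{proof}

\subsection{}
We may therefore use the column action in the rest of the proof. For
$0\le i\le r$, let $A_n^{(i)}$ be the stable open subset of $\cX_n^1$
where $x_1(0),\dots,x_i(0)$ are linearly independent, and put
$$Z^{(i)}(T):=\sum_{n\ge0}[A_n^{(i)}]\,\LL^{-nN}T^n.$$
Thus $Z^{(0)}=Z_F$. Let also $\cY_n^1$ be the variety of jets
$y\in\cL_n(Y)$ with $f(y)\equiv t^n\bmod t^{n+1}$, on which $\mu_d$ acts
by homotheties, and put
$$W(T):=\sum_{n\ge0}[\cY_n^1]\,\LL^{-n(r_1r_2+1)}T^n.$$
This series is the same for $j=1$ and $j=2$.

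\begin{lem}\label{step}
For $0\le i<r$, one has $Z^{(i+1)}=(1-\LL^{i-m}T^d)\,Z^{(i)}$.
\end{lem}

\begin{proof}
Consider the jets $x\in\cL_n(X)$ such that $x_1(0),\dots,x_i(0)$ are
independent and $x_{i+1}(0)$ lies in their span. For such a jet there is
a unique expression
$$x_{i+1}=c_1x_1+\dots+c_ix_i+tz,$$
with $c\in\AA^i$ and $z$ a column of polynomials of degree less than $n$.
Let $x'$ be the matrix $x$ with $x_{i+1}$ replaced by $z$. By Cramer's
rule, $(c,x')$ depends regularly on $x$. Conversely, $c$ and the
$(n+1)N-m$ coefficients of $x'$ determine $x$, and their only constraint
is the independence of $x'_1(0),\dots,x'_i(0)$. Moreover
$$F(x)=t^dF(x').$$

If $n<d$, none of these jets lies in $\cX_n^1$, so
$A_n^{(i)}=A_n^{(i+1)}$. If $n\ge d$, then $x$ lies in $\cX_n^1$ exactly
when $x'\bmod t^{n-d+1}$ lies in $A_{n-d}^{(i)}$. This truncation
involves $(n-d+1)N$ coefficients of $x'$, and the other $dN-m$ are free.
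Hence
\begin{equation}\label{iso}
A_n^{(i)}\setminus A_n^{(i+1)}\simeq
A_{n-d}^{(i)}\times\AA^i\times\AA^{dN-m}.
\end{equation}
An element $\zeta\in\mu_d$ multiplies $x'_1$ by $\zeta$, multiplies $c_1$
by $\zeta^{-1}$ if $i\ge1$, and fixes the other coordinates. So
(\ref{iso}) is equivariant for the column action on $A_{n-d}^{(i)}$ and a
linear action on the affine factors. Taking classes, multiplying by
$\LL^{-nN}T^n$ and summing over $n$, we get
$Z^{(i)}-Z^{(i+1)}=\LL^{i-m}T^dZ^{(i)}$.
\end{proof}

\begin{lem}\label{full}
One has $Z^{(r)}=[\SL_r]\,W$.
\end{lem}

\begin{proof}
For a set $I$ of $r$ rows, let $x^I$ be the corresponding square
submatrix of $x$, so that $\det x^I$ is the Pl\"ucker coordinate
$h(x)_I$. Let $Y_I\subset Y$ be the open set $y_I\ne0$. The standard
chart of the Grassmannian attaches to $y\in Y_I$ the unique matrix $u(y)$
with $u(y)^I=1$ and $h(u(y))=y/y_I$, and $u$ is regular. Put
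$\delta(y)={\rm diag}(y_I,1,\dots,1)$. The morphism
$$Y_I\times\SL_r\longrightarrow h^{-1}(Y_I),\qquad
(y,g)\longmapsto u(y)\,g\,\delta(y),$$
is an isomorphism over $Y_I$, with inverse
$x\mapsto\bigl(h(x),\,x^I\delta(h(x))^{-1}\bigr)$. Since
$u(\zeta y)=u(y)$, it turns $(y,g)\mapsto(\zeta y,g)$ into the column
action.

Now pass to $n$-jets. The variety $A_n^{(r)}$ is the inverse image of
$\cY_n^1$ under $h$. Order the sets $I$, and cut $\cY_n^1$ into stable
pieces according to the first $I$ with $y_I(0)\ne0$. The inverse image of
each piece is its product with $\cL_n(\SL_r)$, on which $\mu_d$ acts
trivially. By \ref{jets},
$$[A_n^{(r)}]=[\cY_n^1]\,[\SL_r]\,\LL^{n(r^2-1)}.$$
This is the assertion, since $N-(r^2-1)=r_1r_2+1$.
\end{proof}

\subsection{}\label{end}
The two lemmas give
\begin{equation}\label{key}
Z_F(T)\prod_{m-r<i\le m}(1-\LL^{-i}T^d)=[\SL_r]\,W(T).
\end{equation}
The product is $P_m/P_{m-r}$, the polynomials $P_i$ being invertible as
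power series. So both sides of (\ref{global}) are equal to
$[\SL_{r_1}][\SL_{r_2}]\,P_{r_1}P_{r_2}P_m^{-1}\,W$.

For (\ref{local}), write a jet with $x(0)=0$ as $x=tx'$, so that
$F(x)=t^{rd}F(x')$. Then $\cX_{n,0}^1$ is empty for $n<rd$. For
$n\ge rd$, truncating $x'$ gives
$\cX_{n,0}^1\simeq\cX_{n-rd}^1\times\AA^{(rd-1)N}$, compatibly with the
column actions and a linear action on the last factor. Therefore
\begin{equation}\label{origin}
Z_F(T)=\LL^{mr}\,T^{-rd}\,Z_{F,0}(T).
\end{equation}
By (\ref{origin}) and (\ref{sl}), the left side of (\ref{global}) is
$$\LL^{mr_1+r_2^2-1}\,Z_{f_1,0}(T)\prod_{1\le i\le r_1}(T^{-d}-\LL^{-i})
\prod_{2\le i\le r_2}(1-\LL^{-i}),$$
and the right side is obtained by exchanging $(f_1,r_1)$ and $(f_2,r_2)$.
The integer $mr_1+r_2^2=r_1^2+r_1r_2+r_2^2$ is symmetric, so the leading
powers of $\LL$ cancel. Multiplying by $1-\LL^{-1}$ gives (\ref{local}).
\qed

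\section{Applications to the Milnor fibre and the Hodge spectrum}

\subsection{}
The applications in \cite[\S6]{L} rest only on (\ref{local}), so Remark
\ref{constant} leaves them unchanged. We recall them. In characteristic
zero, $Z_{F,0}$ is rational and can be expanded as a power series in
$T^{-1}$, whose constant term is the opposite of the motivic Milnor fibre
$\cS_{F,0}$ (\cite{motivic}, \cite{barc}). Comparing constant terms in
(\ref{local}) and removing a unit gives
$$\cS_{f_1,0}\prod_{1\le i\le r_2}(1-\LL^i)
=\cS_{f_2,0}\prod_{1\le i\le r_1}(1-\LL^i).$$

\subsection{}
For $k=\CC$, the Hodge spectrum defines an additive map on
$\cM_\CC^{\hat\mu}$ which turns multiplication by $\LL$ into
multiplication by $t$, and sends $\cS_{F,0}$ to $1+(-1)^{N-1}\hsp(F,0)$
(\cite{motivic}, \cite{barc}). Hence the quotient
$$\frac{1+(-1)^{mr_j-1}\hsp(f_j,0)}{\prod_{1\le i\le r_j}(1-t^i)}$$
has the same value for $j=1$ and $j=2$.

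\section{The general case}

\subsection{}
For prehomogeneous vector spaces that need not be irreducible or regular,
$f$ is replaced by a family $(f^{(1)},\dots,f^{(\ell)})$ of homogeneous
polynomials on $V$, of positive degrees $d=(d_1,\dots,d_\ell)$,
cf.\ \cite[7.3]{L}. Let $F$ be the family $f_j=f\circ h_j$ on $X=X_j$.
For $n\in\NN^\ell$, put $|n|=n_1+\dots+n_\ell$ and
$$\cX_n:=\{x\in\cL_{|n|}(X)\mid
{\rm ord}_t\,F^{(b)}(x)=n_b\text{ for }1\le b\le\ell\}.$$
The coefficients of $t^{n_b}$ in the $F^{(b)}(x)$ map $\cX_n$ to
$\GG_m^\ell$. So $\cX_n$ has a class in $\cM_{\GG_m^\ell}$, the
Grothendieck ring of varieties over $\GG_m^\ell$ with $\LL$ inverted. Put
$Z_F:=\sum_n[\cX_n]\,\LL^{-|n|N}T^n$, with $T=(T_1,\dots,T_\ell)$, and
define $Z_{F,0}$ by adding the condition $x(0)=0$. As in \ref{zeta}, and
unlike in \cite{L}, the $n_b$ may vanish; this does not change $Z_{F,0}$.

\begin{theorem}[{cf.\ \cite[Theorem 7.4]{L}}]
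For such families, (\ref{global}) and (\ref{local}) hold in
$\cM_{\GG_m^\ell}[[T_1,\dots,T_\ell]]$, with
$T^d=T_1^{d_1}\cdots T_\ell^{d_\ell}$.
\end{theorem}

\begin{proof}
There is no group action, so Lemma \ref{action} is not needed. Define
$A_n^{(i)}$, $Z^{(i)}$ and $W$ as before, using $|n|$-jets and the above
conditions on orders. In Lemma \ref{step} we now have
$F^{(b)}(x)=t^{d_b}F^{(b)}(x')$, which shifts the orders by $d$ and
preserves the map to $\GG_m^\ell$. If $n-d\notin\NN^\ell$, then
$A_n^{(i)}=A_n^{(i+1)}$. Otherwise $n_b-d_b\le|n|-|d|$ for all $b$, so
the conditions on $x'$ and its image in $\GG_m^\ell$ depend only on its
$(|n|-|d|)$-jet. Thus (\ref{iso}) holds over $\GG_m^\ell$ with last
factor $\AA^{|d|N-m}$, and Lemma \ref{step} follows. The same argument
with $rd$ in place of $d$ gives (\ref{origin}). The isomorphisms in Lemma
\ref{full} are over $Y$, so they also preserve the map to $\GG_m^\ell$.
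The computation in \ref{end} then applies without change.
\end{proof}

\end{document}
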